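# A short proof of the effective compactness theorem for Coxeter groups, with a linear bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai proved that if a Coxeter group with $k$ standard generators has no nontrivial special splitting over a virtually solvable subgroup, then every discrete faithful action on $\mathbb H^n$ has a point that each generator moves by at most $C_n(k)=O(k^4)$. We give a one-page proof, using projection to a single geodesic, the pigeonhole principle and the Margulis lemma. It gives the bound $4k\log(5/\mu_n)$, where $\mu_n\le 1$ is a Margulis constant. Linear growth in $k$ is optimal for every $n\ge3$.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $|S|=k\ge1$. For $T\subset S$, write $W_T$ for the subgroup generated by $T$. Call a group *small* if it is virtually solvable. A *small special splitting* of $W$ is a decomposition
$$W=W_{A\cup C}*_{W_C}W_{B\cup C},\qquad S=A\sqcup B\sqcup C,$$
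induced by the inclusions, with $W_C$ small. It is *nontrivial* if $W_C$ is a proper subgroup of both factors.

The *displacement* of an isometric action $\rho$ of $W$ on $\mathbb H^n$ is
$$D(\rho)=\inf_{x\in\mathbb H^n}\ \max_{s\in S}\ d(x,\rho(s)x).$$
Bounds on it are expressed through the following classical result [KM; BP, Chapter D].

**Margulis lemma.** *For each $n$ there is $\mu_n>0$ such that a discrete subgroup of $\operatorname{Isom}(\mathbb H^n)$ is small whenever it is generated by elements that all move one point by at most $\mu_n$.*

The constant may always be decreased, so we take $\mu_n\le1$.

### Previous results

Work of Thurston, Morgan–Shalen, Morgan, Bestvina, Paulin, Rips and Bestvina–Feighn shows that displacement is bounded over the discrete faithful actions on $\mathbb H^n$ of a finitely presented group that is not virtually abelian and does not split over a small subgroup. See [BF] and the survey [K, §11]. These arguments give no explicit bound, and Kapovich asked for a constructive proof [K, Problem 11.21].

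Lai [L] gave one for Coxeter groups. Her *Effective Compactness Theorem* states that either $W$ has a nontrivial small special splitting, or $D(\rho)\le C_n(k)$ for every discrete faithful action $\rho$, where $C_n(k)\in O(k^4)$ is explicit. I know of no later simplification of the proof or improvement of the bound.

### What is new

**Theorem 1.** *Let $(W,S)$ be a Coxeter system with $|S|=k$. Either $W$ has a nontrivial small special splitting, or every discrete faithful isometric action $\rho$ of $W$ on $\mathbb H^n$ satisfies*
$$D(\rho)\le 4k\log(5/\mu_n).$$

The hypotheses are exactly Lai's. In particular, the generators need not act as reflections in hyperplanes. The bound is also smaller than hers: it is less than $k(4/\mu_n+7)$, which her explicit constant exceeds for every $k\ge2$. (For $k=1$ the displacement is $0$.)

**Theorem 2.** *There is $\lambda>0$ with the following property. For all $n\ge3$ and $m\ge1$, some Coxeter system with $5m+7$ generators and no nontrivial small splitting has a discrete faithful action $\rho$ on $\mathbb H^n$ with $D(\rho)\ge\lambda m$.*

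Thus the order of growth in $k$ in Theorem 1 is best possible.

The main contribution is the proof of Theorem 1, which occupies §§2–3. Lai's proof builds a Gromov approximating tree, compares it with a quasi-convex hull, and maps it back into $\mathbb H^n$. It then uses stability of quasi-geodesics, a theory of labelled trees and the topological Helly theorem. We need none of these steps. Instead we attach one number to each generator and find a gap among these $k$ numbers. Beyond the Margulis lemma, we use only elementary hyperbolic geometry and the fact that $S$ is a minimal generating set of $W$.

### Credit

From [L] we keep the use of fixed points of finite dihedral subgroups, and the idea of applying the Margulis lemma at the middle of a long segment. Special splittings are the one-edge visual decompositions of Mihalik and Tschantz [MT]. Choosing a basepoint of almost least displacement goes back to Bestvina [Be] and Paulin [P]. Looking towards the farthest member of a family of convex sets is familiar from proofs of Helly-type theorems, such as [BrF, Theorem 6.1].

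## 2. Two lemmas

Call distinct generators $s,s'\in S$ *adjacent* if $\langle s,s'\rangle$ is finite. The first lemma is standard.

**Lemma 3.** *Let $S=A\sqcup B\sqcup C$, where $A$ and $B$ are nonempty and no element of $A$ is adjacent to an element of $B$. Then $W=W_{A\cup C}*_{W_C}W_{B\cup C}$, and this splitting is nontrivial.*

*Proof.* Each Coxeter relator is a word in $A\cup C$ or a word in $B\cup C$, so it holds in the amalgam. Hence $s\mapsto s$ defines an inverse to the natural map from the amalgam to $W$. No element of $S$ lies in the subgroup generated by the others [H, §5.5], so $W_C$ is proper in both factors. ∎

Write $\mu=\mu_n$, and define $L>0$ by
$$\cosh L=\coth(\mu/2).$$
Since $0<\mu\le1$, we have $2\mu/5<\tanh(\mu/2)<1/2$. Hence $\cosh L>2$ and $e^L<2\cosh L<5/\mu$, so
$$1<L<\log(5/\mu).$$

Given a unit-speed geodesic $\gamma:\mathbb R\to\mathbb H^n$, define $\pi:\mathbb H^n\to\mathbb R$ by letting $\gamma(\pi(x))$ be the orthogonal projection of $x$ to $\gamma$. The level sets of $\pi$ are the hyperplanes orthogonal to $\gamma$.

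**Lemma 4.** *If $\pi(x)\le t-L$ and $\pi(y)\ge t+L$, then the segment $[x,y]$ passes within distance $\mu/2$ of $\gamma(t)$.*

*Proof.* Use the Klein ball model, with $\gamma(t+u)=(\tanh u,0,\dots,0)$. Geodesics are Euclidean chords, and the hyperplanes orthogonal to $\gamma$ are the level sets of the first coordinate. So $x_1\le-\tanh L$ and $y_1\ge\tanh L$.

Since $x$ and $y$ lie in the unit ball, both are within Euclidean distance
$$\sqrt{1-\tanh^2L}=1/\cosh L=\tanh(\mu/2)$$
of the first axis. Hence so is the whole segment $[x,y]$. Its point with first coordinate $0$ therefore has norm at most $\tanh(\mu/2)$. That point is at hyperbolic distance at most $\mu/2$ from the origin, which is $\gamma(t)$. ∎

## 3. Proof of Theorem 1

Let $\rho$ be a discrete faithful action with $D(\rho)>4kL$. We construct a nontrivial small special splitting.

Let $F_s$ be the fixed set of $\rho(s)$. Isometries are linear in the hyperboloid model, and a finite group of them fixes the normalized sum of any orbit. So each $F_s$ is a nonempty totally geodesic subspace, and $F_s\cap F_{s'}\neq\emptyset$ when $s$ and $s'$ are adjacent.

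**Step 1: choose a geodesic.** Put
$$f(x)=\max_{s\in S}d(x,F_s),\qquad \beta=\inf_{x\in\mathbb H^n} f(x).$$
Since $d(x,\rho(s)x)\le2\,d(x,F_s)$, we have $\beta>2kL$. Choose a point $o$ with
$$\cosh f(o)<\cosh L\,\cosh\beta, \tag{1}$$
and choose $a\in S$ with $d(o,F_a)=f(o)$.

Let $\gamma$ be the unit-speed geodesic with $\gamma(0)=o$ that reaches the nearest point of $F_a$ at time $f(o)$. It meets $F_a$ orthogonally, so the associated projection $\pi$ is constant on $F_a$, with value $f(o)$.

**Step 2: find a gap.** For $s\in S$ put
$$h(s)=\inf\pi(F_s)\in[-\infty,\infty).$$
We have $h(a)=f(o)>2kL$, and there are only $k-1$ other generators. So one of the $k$ intervals
$$[0,2L),\quad[2L,4L),\quad\dots,\quad[2(k-1)L,\,2kL)$$
contains no value of $h$. Write this interval as $[t-L,t+L)$, so that $t\ge L$, and put $p=\gamma(t)$. Define
$$
\begin{aligned}
A&=\{s\in S: h(s)\ge t+L\},\\
C&=\{s\in S\setminus A: s\text{ is adjacent to an element of }A\},\\
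B&=S\setminus(A\cup C).
\end{aligned}
$$
Then $a\in A$, and no element of $A$ is adjacent to an element of $B$. By Lemma 3, it remains to show that $W_C$ is small and that $B\ne\emptyset$.

**Step 3: $W_C$ is small.** Let $s\in C$. Since $s\notin A$ and $h$ avoids $[t-L,t+L)$, we have $h(s)<t-L$. So $F_s$ contains a point $x$ with $\pi(x)<t-L$. Since $F_s$ meets $F_{s'}$ for some $s'\in A$, it also contains a point $y$ with $\pi(y)\ge t+L$. As $[x,y]\subset F_s$, Lemma 4 gives
$$d(p,F_s)\le\mu/2\qquad\text{for all }s\in C. \tag{2}$$
Thus every element of $C$ moves $p$ by at most $\mu$. The action is discrete and faithful, so $W_C$ is small by the Margulis lemma.

**Step 4: $B$ is nonempty.** Let $s\in A$, and let $x$ be the point of $F_s$ nearest to $o$. Since $\pi(x)>t>0$, the angle $\angle opx$ is at least a right angle. The hyperbolic law of cosines and (1) give
$$\cosh t\,\cosh d(p,x)\ \le\ \cosh d(o,x)\ \le\ \cosh f(o)\ <\ \cosh L\,\cosh\beta.$$
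Since $t\ge L$, it follows that $d(p,F_s)<\beta$ for every $s\in A$.

The same inequality holds for every $s\in C$, by (2) and because $\mu/2<L<\beta$. But $f(p)\ge\beta$, so some generator $s$ has $d(p,F_s)\ge\beta$. That generator lies in $B$.

Hence, if $W$ has no nontrivial small special splitting, every discrete faithful action satisfies $D(\rho)\le4kL<4k\log(5/\mu_n)$. ∎

**Remark.** The proof uses only three properties of the presentation:

- each generator has finite order;
- any two generators occurring in a common relator generate a finite group;
- the generating set is minimal.

So Theorem 1 holds for every presentation on $k$ generators with these properties.

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. The examples come from the standard doubling construction for right-angled polyhedra (see [I]).

**The groups.** Take the compact regular right-angled dodecahedron in $\mathbb H^3$. Let $\ell$ be the line through the centres of two opposite faces, and let $\lambda$ be the distance between these centres. By symmetry, $\ell$ is orthogonal to both faces.

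Stack $m$ copies of the dodecahedron along $\ell$, each the mirror image of the previous one in their common face. The union is a compact convex right-angled polyhedron. Each gluing removes two faces and merges five pairs of faces, so the union has $12m-7(m-1)=5m+7$ faces.

By Poincaré's polyhedron theorem, the reflections in these faces form a Coxeter generating set $S$ of a discrete cocompact group $W<\operatorname{Isom}(\mathbb H^3)$. Let $\rho$ be the standard extension of this action to $\mathbb H^n$. It is discrete and faithful.

**The displacement.** Let $u,v\in S$ be the reflections in the two end faces. Their mirrors are orthogonal to $\ell$ and at distance $m\lambda$ from each other, so $uv$ has translation length $2m\lambda$. For every $x\in\mathbb H^n$,
$$2m\lambda\le d(x,uvx)\le d(x,ux)+d(x,vx).$$
Hence $D(\rho)\ge m\lambda$.

**No small splitting.** The group $W$ is word-hyperbolic with boundary $S^2$. Small subgroups of a word-hyperbolic group are finite or two-ended [GH, Chapter 8].

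Since $W$ acts properly and cocompactly on $\mathbb H^3$, it is one-ended, so it has no nontrivial splitting over a finite group. By a theorem of Bowditch [Bo], if a one-ended hyperbolic group splits nontrivially over a two-ended subgroup, then its boundary has a local cut point. The sphere $S^2$ has none. So $W$ has no nontrivial splitting over a small subgroup. ∎
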